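\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Interface Assumption}
\renewcommand{\theassumption}{\!\!}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\square$\medskip}

\newcommand{\Name}[1]{\textsc{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\Diff}{\mathrm{Diff}_c(\R)}
\newcommand{\Ad}{\mathrm{Ad}\,}
\newcommand{\ceff}{c_{\mathrm{eff}}}
\newcommand{\inc}{{\mathrm{in}}}
\newcommand{\out}{{\mathrm{out}}}

\begin{document}

\title{Energy and Information Transmission\\ through Conformal Interfaces}
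\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The effective central charge of an interface between two conformal
quantum field theories in $1+1$ dimensions is shown to be at least as
large as its energy transmission coefficient, $c_{LR}\leq\ceff$, as
conjectured by \Name{Karch, Kusuki, Ooguri, Sun and Wang}. The proof
is operator algebraic, with entropy differences defined through
relative entropy. It needs neither rationality nor a free field
description nor a gravitational dual.

The stress-energy tensor of the radiation leaving to one side is found
to generate partial translations, which act on all observables at the
interface by net-endomorphisms. They produce a holographic family of
algebras, indexed by light cones, along which relative entropy is
monotone.

Upper and lower bounds follow for the entropy of every interval
containing the interface. They identify $c_{LR}$ with a second
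derivative of this entropy and show that $\ceff$ vanishes precisely
when $c_{LR}$ does.
\end{abstract}

\section{Introduction}

Two conformal theories, with central charges $c_L$ and $c_R$, may
occupy the half-lines $x<0$ and $x>0$ and be coupled at $x=0$ in such
a way that energy is conserved and conformal symmetry along the time
axis survives. Such an interface is in general partly transparent.
Two numbers are in common use for saying how transparent it is.

The first one measures the transport of energy. \Name{Quella, Runkel
and Watts} \cite{QRW} considered the two-point function of the
stress-energy tensors on opposite sides; its coefficient is called
$c_{LR}$. \Name{Meineri, Penedones and Rousset} \cite{MPR} showed
that the fraction $c_{LR}/c_R$ of the energy arriving from the right
passes to the left.

The second one measures entanglement. The vacuum entropy of an interval
$[-a,b]$, with a cutoff $\epsilon$ at its end points, has the form
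\begin{equation}\label{eq:phys}
 S(a,b)=\frac{c_L}{6}\log\frac{2a}{\epsilon}
 +\frac{c_R}{6}\log\frac{2b}{\epsilon}+\mathrm{const}+\Sigma(a/b)\,,
 \qquad \Sigma(1)=0\,.
\end{equation}
When one end point approaches the interface, $\Sigma(a/b)$ grows like
$\frac{1}{6}\,\ceff\,|\log(a/b)|$. The coefficient $\ceff$ is the
\emph{effective central charge}. It also governs the entanglement
between the two half-lines, which is how it first appeared; see
\cite{SS,EP,KLS,KKOSW1}.

These two numbers differ already for free fields, and in holographic
models neither determines the other. \Name{Karch, Kusuki, Ooguri, Sun
and Wang} \cite{KKOSW2} proposed that nevertheless
\begin{equation}\label{eq:conj}
 0\leq c_{LR}\leq \ceff\leq\min(c_L,c_R)
\end{equation}
for every unitary conformal interface: no interface transmits energy
better than it transmits information. The outer inequalities had been
obtained from positivity of averaged null energy \cite{MPR} and from
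strong subadditivity \cite{KKOSW1}. The middle one was checked in
\cite{KKOSW2} in holographic models, in perturbation theory and in
solvable examples. To our knowledge no general argument has been given.
We call it the \emph{transmission problem}.

We solve it by proving a bound for all $a$ and $b$,
\[
 \Sigma(a/b)\;\geq\;\frac{c_{LR}}{6}\,\log\frac{(a+b)^2}{4ab}\,,
\]
together with upper bounds which show that the two sides agree to
second order at $a=b$.

The method comes from \Name{K\"oster}'s work on \Name{Coset} models
\cite{Ko}. For a subtheory of a local chiral theory he considered the
part of the conformal symmetry which is generated within the
subtheory. If there is a stress-energy tensor, this part moves any
observable of the large theory no further than the full symmetry does.
He proved this \emph{net-endomorphism property} by cutting a conformal
transformation into localised diffeomorphisms at its fixed points. He
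then used the partial symmetry and its complement to spread the chiral
theory over two light-ray coordinates (\emph{chiral holography}). In
his setting the resulting picture is unphysical, because both
coordinates belong to radiation of the same chirality. At an interface
this is just what is needed: the two coordinates label the rays which
leave to the left and to the right. The observables at an interface
need not commute at different times, so the results of \cite{Ko} do
not apply as they stand, and we construct the partial symmetry afresh.

The entropy estimates also have predecessors. Monotonicity of relative
entropy, applied to a region and to its complement, was turned into
energy bounds by \Name{Blanco and Casini} \cite{BC}. \Name{Wall}
\cite{Wa} and \Name{Ceyhan and Faulkner} \cite{CF} optimise such
bounds over the state outside the region; we use the elementary half
of their variational principle. Optimising the \Name{Schwarz}ian
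energy density over diffeomorphisms is familiar from quantum energy
inequalities \cite{FH}.

One point should be clear from the start. The entropies in
(\ref{eq:phys}) do not exist without a cutoff, so a theorem needs a
definition of $\Sigma$. We use the customary one \cite{Ca}: a
difference of entropies is a difference of modular energies minus a
relative entropy. Both terms are finite in the continuum. We explain
how the usual rules of calculation lead from (\ref{eq:phys}) to this
definition, but we prove nothing about the convergence of lattice or
replica regularisations.

The second section states our assumptions, constructs the partial
translations and computes the energy they carry. The third one
introduces the holographic family of light-cone algebras and the
entropy of outgoing radiation. The fourth one contains the estimates
and ends with the solution of the transmission problem (main theorem
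\ref{th:main}). An appendix supplies background on the assumptions and
a technical lemma on diffeomorphisms.

\section{Partial translations}

By an \emph{interval} we mean an open interval of the time axis which
is bounded or of the form $(r,\infty)$. To each interval $I$ belongs
the \Name{v.~Neumann} algebra $\B(I)$ of all observables in the region
$\{(t,x): t\pm x\in I\}$, which extends to both sides of the
interface. These algebras act on a \Name{Hilbert} space $\Hil$, and we
write $\B_r:=\B((r,\infty))$. We require the following.
\begin{itemize}
\item \emph{Isotony:} $\B(I)\subset\B(J)$ for $I\subset J$.
\item \emph{Covariance:} There is a strongly continuous unitary
 representation $U$ of the universal covering of the \Name{M\"obius}
 group with $U(\gamma)\B(I)U(\gamma)^*=\B(\gamma I)$, whenever
 $\gamma$ is reached from the identity along a path which keeps $I$
 an interval. Translations are written $e^{isP}$, and dilatations are
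 $D(\lambda):t\mapsto e^\lambda t$.
\item \emph{Vacuum:} There is a $U$-invariant unit vector $\Omega$,
 cyclic and separating for $\B_0$, with modular group
 $\Delta^{i\lambda}=U(D(-2\pi\lambda))$. Its state is $\omega$.
\end{itemize}
We do not assume that $\B$ is local. Strong continuity of the
translations implies $\bigcap_{\varepsilon>0}\B_{r-\varepsilon}=\B_r$.

Let $\Vir_c$ be the \Name{Virasoro} net of central charge $c>0$ in its
vacuum representation on $\Hil_c$, with stress-energy tensor $\Theta$.
Translations and dilatations are generated by $\Theta(1)$ and
$\Theta(t)$. Let $\Diff$ be the group of compactly supported
diffeomorphisms of the time axis. For $g\in\Diff$ we put
\begin{equation}\label{eq:density}
 \chi:=\log g'\,,\qquad
 \E_g:=\frac{c}{24\pi}\Big(\frac12\chi'^2-\chi''\Big)\,.
\end{equation}
A \emph{step} is a smooth function $f:\R\to[0,1]$ which equals $0$ far
to the left and $1$ far to the right. With $s_-:=\max(-s,0)$, a step is
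\emph{adapted} to $(r,s)$ if it equals $1$ on a neighbourhood of
$[r-s_-,\infty)$. We need three facts on $\Vir_c$, for which sources
and details are given in the appendix.
\begin{enumerate}
\item[(V1)] $\Diff$ is implemented by a projective unitary
 representation $\Upsilon$. If $g$ is supported in $I$, then
 $\Upsilon(g)\in\Vir_c(I)$. The action of $\Ad\Upsilon(g)$ on
 $\Vir_c(J)$ depends only on $g|_J$.
\item[(V2)] $\Upsilon(g)^*\Omega$ is a smooth vector for the
 \Name{M\"obius} group. In it, $\Theta(f)$ has expectation value
 $\int f\,\E_g\,dt$.
\item[(V3)] For a step $f$ the operator $\Theta(f)$ is self-adjoint and
 has $\Omega$ in its domain. The unitaries $W_f(s):=e^{is\Theta(f)}$
 lie in $\Vir_c((r_0,\infty))$ if $f$ is supported in $(r_0,\infty)$.
 If $f$ is adapted to $(r,s)$, then $\Ad W_f(s)$ acts on
 $\Vir_c((r,\infty))$ as the translation by $s$. If $f_1,f_2$ are both
 adapted, then $W_{f_2}(s)^*W_{f_1}(s)\in\Vir_c(I)$ for a bounded
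 interval $I\subset(-\infty,r)$.
\end{enumerate}

\begin{definition}
A {\bf Virasoro subnet} of $\B$ with central charge $c$ is an
isotonous, covariant family of subalgebras $\V(I)\subset\B(I)$,
together with an isometry $V:\Hil_c\to\Hil$ which maps vacuum to
vacuum, intertwines the \Name{M\"obius} representations and satisfies
$\V(I)V=V\,\Vir_c(I)$.
\end{definition}

Since $\Omega$ is separating, restriction to $V\Hil_c$ identifies
$\V(I)$ with $\Vir_c(I)$. We regard $\Upsilon(g)$ and $W_f(s)$ as
operators on $\Hil$ in this way. The algebra $\V_r:=\V((r,\infty))$ is
invariant under the modular group of $\B_r$. By \Name{Takesaki}'s
theorem \cite{Ta} the projection $e:=VV^*$ commutes with the modular
conjugation of $\B_r$, and there is an $\omega$-preserving conditional
expectation $E:\B_r\to\V_r$ with $E(x)e=exe$. This formula shows that
the expectations for different $r$ extend one another.

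Chiral radiation is labelled by the time at which it meets the
interface. The radiation arriving from the right and the radiation
leaving to the left each have a stress-energy tensor, and radiation
which has left cannot affect the interface later on. We need nothing
else.

\begin{assumption}
$\B$ has two \Name{Virasoro} subnets, $\V^\inc$ with central charge
$c_R$ and $\V^\out$ with central charge $c_L$. For every bounded
interval $I\subset(-\infty,r)$ the algebra $\V^\out(I)$ commutes with
$\B_r$.
\end{assumption}

This assumption is in force from now on. Superscripts indicate to
which subnet an object belongs. The transmission coefficient of
\cite{QRW,MPR} is
\[
 c_{LR}:=2\,\langle L^\inc_{-2}\Omega,L^\out_{-2}\Omega\rangle\,,
 \qquad \tau:=c_{LR}/c_R\,.
\]

Our first step is to translate the radiation going out to the left
while leaving the rest alone. As in \cite{Ko}, we cut the vector field
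at its fixed point, here $t=\infty$, so that what remains is
implemented within a half-line.

\begin{lemma}\label{lem:UL}
There is a strongly continuous unitary group $U_L(s)$ which fixes
$\Omega$, commutes with the translations and satisfies
\begin{equation}\label{eq:UL}
 U_L(s)\,x\,U_L(s)^*=W^\out_f(s)\,x\,W^\out_f(s)^*\,,\qquad x\in\B_r\,,
\end{equation}
for every step $f$ adapted to $(r,s)$. Moreover,
\begin{equation}\label{eq:subgeo}
 \Ad U_L(s)\,\B_r\subset\B_{r-s_-}\,,\qquad
 U(D(\lambda))\,U_L(s)\,U(D(\lambda))^*=U_L(e^\lambda s)\,.
\end{equation}
\end{lemma}

\begin{pf}
Call the right-hand side of (\ref{eq:UL}) $\beta_s(x)$. By (V3), two
choices of $f$ give unitaries which differ on the right by an element
of $\V^\out(I)$ with $I\subset(-\infty,r)$. Such an element commutes
with $x$. So $\beta_s$ is well defined on $\bigcup_r\B_r$. We may take
$f$ supported in $(r-s_--\varepsilon,\infty)$, for any
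$\varepsilon>0$. Hence $\beta_s(\B_r)\subset\B_{r-s_-}$. For given $x$,
$s$ and $s'$ a single step will do, if it equals $1$ far enough to the
left. This shows that $\beta_s\beta_{s'}=\beta_{s+s'}$ and that
$s\mapsto\beta_s(x)$ is strongly continuous.

$W^\out_f(s)$ lies in some $\V^\out_{r_0}$, and $E^\out(x)$ lies in
$\V^\out_r$. Therefore
\[
 \omega(\beta_s(x))=\omega\big(W_f^\out(s)E^\out(x)W_f^\out(s)^*\big)
 =\omega\big(e^{isP}E^\out(x)e^{-isP}\big)=\omega(x)\,.
\]
Thus $U_L(s)x\Omega:=\beta_s(x)\Omega$ defines a strongly continuous
unitary group which implements $\beta_s$. Conjugation with a translation
turns $W_f(s)$ into $W_{\tilde f}(s)$, and conjugation with
$U(D(\lambda))$ turns it into $W_{\tilde f}(e^\lambda s)$, where
$\tilde f$ is the shifted or rescaled step. The commutation relations
follow.
\end{pf}

The complementary group is $U_R(s):=e^{isP}U_L(-s)$. By conservation
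of energy it translates the radiation going out to the right.

\begin{corollary}\label{cor:pos}
For $s\geq0$ both $\Ad U_L(s)$ and $\Ad U_R(s)$ map $\B_0$ into itself.
The generators $P_L$, $P_R$ are positive and commute, and
$P=P_L+P_R$. In particular, the domain of $P$ is contained in theirs.
\end{corollary}

\begin{pf}
The first statement is read off from (\ref{eq:subgeo}). Let $Z$ be one
of the two groups and put $\mathcal N:=\Ad Z(1)\,\B_0$. The modular
group of $(\mathcal N,\Omega)$ is
$\Delta_{\mathcal N}^{i\lambda}=Z(1)\Delta^{i\lambda}Z(-1)$. By the
scaling law,
$\Ad\Delta^{-i\lambda}\mathcal N=\Ad Z(e^{2\pi\lambda})\B_0\subset\mathcal N$
for $\lambda\geq0$. So $\mathcal N\subset\B_0$ is a half-sided modular
inclusion. For such an inclusion there is a one-parameter group with
positive generator whose value at $e^{2\pi\lambda}-1$ is
$\Delta^{-i\lambda}\Delta_{\mathcal N}^{i\lambda}$ \cite{Wi,AZ}. Here
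this product equals $Z(e^{2\pi\lambda}-1)$, so that group is $Z$.
\end{pf}

We now recover, within our assumptions, the universality of energy
transmission found in \cite{MPR}.

\begin{proposition}\label{prop:tau}
$0\leq\tau\leq1$. If $a\in\V^\inc_r$ and $a\Omega$ is in the domain of
$P$, then $e^\inc P_L\,a\Omega=\tau P\,a\Omega$.
\end{proposition}

\begin{pf}
The operator $V^{\inc*}V^\out$ intertwines the \Name{M\"obius}
representations on $\Hil_{c_L}$ and $\Hil_{c_R}$. In both spaces the
eigenspace $L_0=2$ is spanned by $L_{-2}\Omega$, and
$\|L_{-2}\Omega\|^2=c/2$. So this operator maps $L_{-2}\Omega$ to
$\tau L_{-2}\Omega$. Applying powers of $L_{-1}$, we see that it maps
$L_{-n}\Omega$ to $\tau L_{-n}\Omega$ for all $n\geq2$. For a step $f$
the vectors $\zeta^\#:=V^\#\Theta(f)\Omega$, $\#\in\{\inc,\out\}$,
therefore satisfy $e^\inc\zeta^\out=\tau\zeta^\inc$.

Take $f$ adapted to $(r,s)$ for all $|s|\leq1$ and supported in
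$(r_0,\infty)$. Let $J$ be the modular conjugation of $\B_{r_0}$ and
let $b\in J\V^\inc_{r_0}J$. Such operators commute with $\B_{r_0}$ and
with $e^\inc$, and the vectors $b\Omega$ are dense in $e^\inc\Hil$. Put
\[
 F^\#(s):=\langle b\Omega,W_f^\#(s)\,a\,W_f^\#(-s)\Omega\rangle
 =\langle b\,W_f^\#(-s)\Omega,\,a\,W_f^\#(-s)\Omega\rangle\,.
\]
The second form gives
\[
 \frac{dF^\#}{ds}(0)=i\langle\zeta^\#,b^*a\Omega\rangle
 -i\langle a^*b\Omega,\zeta^\#\rangle\,.
\]
Both $b^*a\Omega$ and $a^*b\Omega$ lie in $e^\inc\Hil$, so $\zeta^\out$
may be replaced by $\tau\zeta^\inc$. For $a=1$ both derivatives vanish.
Choosing $b$ with $\langle b\Omega,\zeta^\inc\rangle\neq0$, we conclude
that $\tau$ is real. For general $a$ we then have
$\frac{d}{ds}F^\out(0)=\tau\frac{d}{ds}F^\inc(0)$.

On the other hand, for $|s|\leq1$,
$F^\out(s)=\langle b\Omega,U_L(s)a\Omega\rangle$ by (\ref{eq:UL}) and
$F^\inc(s)=\langle b\Omega,e^{isP}a\Omega\rangle$ by (V3). This proves
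the identity. Finally take $a=\Upsilon^\inc(g)^*$ with $g\neq id$. By
(V2), $P$ has strictly positive expectation value in $a\Omega$, and
$0\leq P_L\leq P$ gives $0\leq\tau\leq1$.
\end{pf}

\section{Light-cone holography}

The two partial translations spread the half-line algebras over two
coordinates:
\begin{equation}\label{eq:M}
 \M(u,v):=U_L(u)U_R(v)\,\B_0\,U_R(v)^*U_L(u)^*\,,\qquad u,v\in\R\,.
\end{equation}
This is the construction of \cite{Ko}, restricted to translations. Here
it has a direct meaning. $\B_0$ belongs to the forward light cone of
the origin, and $U_L$, $U_R$ shift the two light rays which bound this
cone. So $\M(u,v)$ is the algebra of the light cone
$\{t+x>u,\ t-x>v\}$, whose apex need not lie on the interface.

\begin{proposition}\label{prop:M}
$\M(r,r)=\B_r$. If $u_1\leq u_2$ and $v_1\leq v_2$, then
$\M(u_2,v_2)\subset\M(u_1,v_1)$. In particular,
\begin{equation}\label{eq:sandwich}
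 \B_{\max(u,v)}\subset\M(u,v)\subset\B_{\min(u,v)}\,.
\end{equation}
The modular group of $(\M(u,v),\Omega)$ is
\begin{equation}\label{eq:mod}
 \Delta_{u,v}^{i\lambda}=U_L\big((1-e^{-2\pi\lambda})u\big)\,
 U_R\big((1-e^{-2\pi\lambda})v\big)\,\Delta^{i\lambda}\,.
\end{equation}
\end{proposition}

\begin{pf}
The first two statements follow from $U_L(r)U_R(r)=e^{irP}$ and
corollary \ref{cor:pos}. For the last one, conjugate
$\Delta^{i\lambda}$ with $U_L(u)U_R(v)$, which fixes $\Omega$, and use
(\ref{eq:subgeo}).
\end{pf}

We probe the interface with radiation sent in from the right. For
$g\in\Diff$ let
\[
 \psi_g:=\Upsilon^\inc(g)^*\Omega\,,\qquad
 \omega_g:=\langle\psi_g,\,\cdot\ \psi_g\rangle\,.
\]
From now on $\E_g$ is given by (\ref{eq:density}) with $c=c_R$. We write
$S_g(u,v)$ and $S'_g(u,v)$ for \Name{Araki}'s relative entropy
\cite{Ar} of $\omega_g$ with respect to $\omega$ on $\M(u,v)$ and on
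its commutant. Relative entropy can only decrease under restriction to
a subalgebra.

In a non-local net an early signal may influence later observables.
The first part of the next lemma says that this does not happen for
the states $\omega_g$.

\begin{lemma}\label{lem:states}
\begin{enumerate}
\item If $g_1=g_2$ on $(r,\infty)$, then $\omega_{g_1}=\omega_{g_2}$ on
 $\B_r$.
\item If $g_1=g_2$ on $(-\infty,r)$, then $\omega_{g_1}=\omega_{g_2}$ on
 $\B_r'$.
\item $\psi_g$ is cyclic and separating for every $\M(u,v)$, and
 $S_g(u,v)$, $S'_g(u,v)$ are finite.
\end{enumerate}
\end{lemma}

\begin{pf}
Since $\psi_g\in e^\inc\Hil$, we have $\omega_g=\omega_g\circ E^\inc$ on
$\B_r$. By (V1) the restriction of $\omega_g$ to $\V_r^\inc$ depends only
on $g|_{(r,\infty)}$. This proves 1. In the situation of 2, the
diffeomorphism $k=g_2^{-1}g_1$ is supported in $[r,\infty)$. So
$\psi_{g_1}$ is, up to a phase, the image of $\psi_{g_2}$ under the
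unitary $\Upsilon^\inc(k)^*\in\B_r$.

For 3, choose $r_-<r_+$ such that $u$, $v$ and the support of $g$ lie
in $(r_-,r_+)$. Then $\psi_g$ is separating for $\B_{r_-}$, being the
image of $\Omega$ under a unitary of this algebra. On $e^\inc\Hil$ the
unitary $\Upsilon^\inc(g)$ commutes with $\V^\inc_{r_+}$, so
$\V^\inc_{r_+}\psi_g$ is dense in $e^\inc\Hil$. Its closure contains
$\Omega$, and hence $\psi_g$ is cyclic for $\B_{r_+}$. By
(\ref{eq:sandwich}) it is cyclic and separating for $\M(u,v)$.

By 2, $\omega_g=\omega$ on $\B_{r_-}'$. The relative modular operator in
the definition of the relative entropy on $\B_{r_-}$ is therefore just
$\Delta_{r_-,r_-}$, and this entropy equals
$-\langle\psi_g,\log\Delta_{r_-,r_-}\psi_g\rangle$. It is finite by (V2)
and it bounds $S_g(u,v)$. In the same way, by 1, the relative entropy on
$\B_{r_+}'$ equals $\langle\psi_g,\log\Delta_{r_+,r_+}\psi_g\rangle$, and
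it bounds $S'_g(u,v)$.
\end{pf}

The modular energy of $\omega_g$ splits into a part inside the light
cone and a part outside. With $y_+:=\max(y,0)$ these are
\begin{align*}
 K_g(u,v)&:=2\pi\int\big[\tau\,(t-u)_++(1-\tau)(t-v)_+\big]\,\E_g(t)\,dt\,,\\
 K'_g(u,v)&:=2\pi\int\big[\tau\,(u-t)_++(1-\tau)(v-t)_+\big]\,\E_g(t)\,dt\,.
\end{align*}
Here $\tau\E_g$ and $(1-\tau)\E_g$ are the energy fluxes going out to
the left and to the right.

\begin{definition}\label{def:sigma}
The {\bf entropy of the light cone} in the state $\omega_g$, measured
from its vacuum value, is
\[
 \sigma_g(u,v):=K_g(u,v)-S_g(u,v)\,.
\]
\end{definition}

For density matrices, modular energy difference minus relative entropy
is exactly the difference of the \Name{v.~Neumann} entropies. As one
expects for pure states, the same number can be computed from the
complement. The underlying sum rule is known (cf.\ \cite{CF}); we
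include the short proof.

\begin{proposition}\label{prop:sum}
$\sigma_g(u,v)=K'_g(u,v)-S'_g(u,v)$. The number $\sigma_g(u,v)$ is
unchanged if $g$ is altered only to the left of $\min(u,v)$, or only to
the right of $\max(u,v)$. Hence it depends only on the restriction of
$g$ to an arbitrarily small neighbourhood of the closed interval between
$u$ and $v$.
\end{proposition}

\begin{pf}
Write $\psi=\psi_g$. Let $w_\lambda\in\M(u,v)$ and
$w'_\lambda\in\M(u,v)'$ be the \Name{Connes} cocycles
$[D\omega:D\omega_g]_\lambda$ on these two algebras. The chain rule for
spatial derivatives \cite{Co} gives
$\Delta_{u,v}^{i\lambda}=w_\lambda w'_{-\lambda}\Delta_\psi^{i\lambda}$,
where $\Delta_\psi$ is the modular operator of $(\M(u,v),\psi)$. Thus
$\Delta_{u,v}^{i\lambda}\psi=w_\lambda w'_{-\lambda}\psi$.

The function $\langle\psi,w_\lambda\psi\rangle$ is the characteristic
function of the spectral measure, in $\psi$, of the logarithm of the
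relative modular operator. By definition of relative entropy, and since
$S_g$ is finite, this measure has first moment $-S_g$. The same holds on
the commutant. So
\[
 \langle\psi,w_\lambda\psi\rangle=1-i\lambda S_g+o(\lambda)\,,\qquad
 \langle\psi,w'_{-\lambda}\psi\rangle=1+i\lambda S'_g+o(\lambda)\,.
\]
Taking real parts shows that $\|(w_\lambda^*-1)\psi\|^2$ and
$\|(w'_{-\lambda}-1)\psi\|^2$ are $o(\lambda)$. The scalar product of these
two vectors is then $o(\lambda)$ as well, whence
\[
 \langle\psi,\Delta_{u,v}^{i\lambda}\psi\rangle
 =1-i\lambda\,(S_g-S'_g)+o(\lambda)\,.
\]
The same derivative can be computed from (\ref{eq:mod}), because $\psi$
is in the domains of $P_L$, $P_R$ and $\log\Delta$. By (V2) and
proposition \ref{prop:tau} the result is
\[
 S_g-S'_g=2\pi\int\big[t-\tau u-(1-\tau)v\big]\,\E_g(t)\,dt=K_g-K'_g\,.
\]
This proves the formula.

By lemma \ref{lem:states} and (\ref{eq:sandwich}), $K_g$ and $S_g$ depend
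only on the restriction of $g$ to $(\min(u,v),\infty)$. Likewise $K'_g$
and $S'_g$ depend only on its restriction to $(-\infty,\max(u,v))$. If
$g_1$ and $g_2$ agree near the interval between $u$ and $v$, compare both
with the diffeomorphism which equals $g_1$ on the left and $g_2$ on the
right.
\end{pf}

\section{Transmission problem}

The incoming radiation has the entropy profile $-\frac{c_R}{12}\chi$,
known from moving mirrors \cite{HLW}. If entropy were divided between
the two outgoing channels in the same proportion as energy, the
following quantity would vanish:
\[
 \rho_g(u,v):=\sigma_g(u,v)
 +\frac{c_R}{12}\big[\tau\chi(u)+(1-\tau)\chi(v)\big]\,.
\]
We shall find that it is never negative. We begin by bounding its
increments.

\begin{lemma}\label{lem:incr}
Let $u_1\leq u_2$ and $v_1\leq v_2$. Put $m=\min(u_1,v_1)$ and
$M=\max(u_2,v_2)$. Let $\mu$ be $\tau$ times \Name{Lebesgue} measure on
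$[u_1,u_2]$ plus $1-\tau$ times \Name{Lebesgue} measure on $[v_1,v_2]$.
Then
\begin{equation}\label{eq:incr}
 -\frac{c_R}{24}\int d\mu(y)\int_m^y\chi'^2
 \;\leq\;\rho_g(u_1,v_1)-\rho_g(u_2,v_2)\;\leq\;
 \frac{c_R}{24}\int d\mu(y)\int_y^M\chi'^2\,.
\end{equation}
\end{lemma}

\begin{pf}
Let $\delta X$ stand for $X(u_1,v_1)-X(u_2,v_2)$. By definition,
\begin{equation}\label{eq:drho}
 \delta\rho_g=\delta\sigma_g-\frac{c_R}{12}\int\chi'\,d\mu\,.
\end{equation}
Proposition \ref{prop:M} and monotonicity of relative entropy give
$\delta S_g\geq0$ and $\delta S'_g\leq0$. The two expressions for
$\sigma_g$ then yield $\delta K'_g\leq\delta\sigma_g\leq\delta K_g$. From
(\ref{eq:density}) we compute
\begin{align*}
 \delta K'_g&=-2\pi\int d\mu(y)\int_{-\infty}^y\E_g
 =\frac{c_R}{12}\int d\mu(y)\Big(\chi'(y)-\frac12\int_{-\infty}^y\chi'^2\Big),\\
 \delta K_g&=2\pi\int d\mu(y)\int_y^{\infty}\E_g
 =\frac{c_R}{12}\int d\mu(y)\Big(\chi'(y)+\frac12\int_y^{\infty}\chi'^2\Big).
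\end{align*}
With (\ref{eq:drho}) this is the claim, except that $-\infty$ and
$\infty$ appear in place of $m$ and $M$.

By proposition \ref{prop:sum}, $\delta\rho_g$ does not change if we alter
$g$ to the left of $m$ or to the right of $M$. By lemma \ref{lem:return}
in the appendix, we can do this in such a way that
$\int_{-\infty}^m\chi'^2$ and $\int_M^\infty\chi'^2$ become arbitrarily
small.
\end{pf}

\begin{theorem}\label{th:entropy}
Let $g\in\Diff$, and let $I$ be the interval between $u$ and $v$. Then
\[
 0\;\leq\;\rho_g(u,v)\;\leq\;\frac{c_R}{24}\,\min\Big\{
 \tau\int_I|t-u|\,\chi'^2\,dt\,,\ (1-\tau)\int_I|t-v|\,\chi'^2\,dt\Big\}\,.
\]
\end{theorem}

\begin{pf}
Throughout, $C:=\frac{c_R}{24}\sup\chi'^2$. On the diagonal,
(\ref{eq:incr}) gives
\[
 |\rho_g(r_1,r_1)-\rho_g(r_2,r_2)|\leq C(r_2-r_1)^2\,,
\]
so $\rho_g(r,r)$ is constant. For $r$ to the right of the support of $g$,
all of $K_g$, $S_g$ and $\chi$ vanish. Hence $\rho_g(r,r)=0$ for all $r$.

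Now let $u<v$. For $u_1\leq u_2\leq v$ apply the lower bound in
(\ref{eq:incr}) with $v_1=v_2=v$. In this case $m=u_1$, and so
\[
 \rho_g(u_1,v)-\rho_g(u_2,v)\geq-C(u_2-u_1)^2\,.
\]
Divide $[u,v]$ into $n$ equal parts and add these inequalities. We get
$\rho_g(u,v)\geq\rho_g(v,v)-C(v-u)^2/n$ for every $n$. Therefore
$\rho_g(u,v)\geq0$.

The upper bound in (\ref{eq:incr}), for the pair $(u,v)$, $(v,v)$, gives
\[
 \rho_g(u,v)\leq\frac{c_R\,\tau}{24}\int_u^vdy\int_y^v\chi'^2
 =\frac{c_R\,\tau}{24}\int_u^v(t-u)\,\chi'^2\,dt\,.
\]
The lower bound, for the pair $(u,u)$, $(u,v)$, gives
\[
 \rho_g(u,v)\leq\frac{c_R(1-\tau)}{24}\int_u^vdy\int_u^y\chi'^2
 =\frac{c_R(1-\tau)}{24}\int_u^v(v-t)\,\chi'^2\,dt\,.
\]
Lemma \ref{lem:incr} is symmetric under the simultaneous exchange of $u$
with $v$ and of $\tau$ with $1-\tau$. This settles the case $v<u$.
\end{pf}

As an illustration, let $g(t)=e^{2\pi t/\beta}$ on $[u,v]$, so that the
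incoming radiation is thermal there. The theorem gives
\[
 \sigma_g(u,v)-\sigma_g(v,v)\geq\frac{\pi c_{LR}}{6\beta}\,(v-u)\,.
\]
The incoming entropy flux is $\pi c_R/6\beta$, and at least the fraction
$\tau$ of it leaves to the left. For beam splitters acting on bosonic
modes, an inequality of this type is due to \Name{K\"onig and Smith}
\cite{KS}.

We return to the vacuum entropy (\ref{eq:phys}). This paragraph and the
next serve to identify $\Sigma$ with one of the numbers $\sigma_g(u,v)$.
They use the customary rules for cutoff entropies and are not part of
any proof. The causal completion of $[-a,b]$ is the first of the double
cones
\begin{align*}
 O&=\{-a<t+x<b,\ -b<t-x<a\}\,,\\
 O^\flat&=\{-a<t+x<a,\ -b<t-x<a\}\,.
\end{align*}
The second one has its future tip on the interface. Choose $h\in\Diff$
which is the identity up to and slightly beyond $\max(-a,-b)$, and the
translation by $b-a$ near $t=a$. The unitary $\Upsilon^\inc(h)$ carries
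$O^\flat$ to $O$. It shifts the right end point rigidly along a light
ray, and so respects the cutoff. Thus $S(a,b)$ is the entropy of
$O^\flat$ in the state $\omega_h$. By \Name{M\"obius} invariance, the
last term of (\ref{eq:phys}) depends only on the cross-ratio of the four
light rays bounding a double cone. For $O^\flat$ this cross-ratio is the
same as for a symmetric interval. So the vacuum entropy of $O^\flat$ is
$\frac{c_L}{6}\log\frac{2a}{\epsilon}+\frac{c_R}{6}\log\frac{a+b}{\epsilon}
+\mathrm{const}$.

It remains to compare $\omega_h$ with $\omega$ on $O^\flat$. The
\Name{M\"obius} map $t\mapsto1/(a-t)$ takes $O^\flat$ to the light cone
with $u=1/(2a)$ and $v=1/(a+b)$. On this cone it takes $\omega_h$ to
$\omega_g$, where
\[
 g(t)=\frac{1}{b-h(a-1/t)}\qquad\text{for } t\geq\min(u,v)\,.
\]
Indeed, both states factor through $E^\inc$, and the two diffeomorphisms
differ by \Name{M\"obius} maps only. This $g$ is the identity for large
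$t$, and between $u$ and $v$ it equals $t/(1+(b-a)t)$. The entropy
difference is $\sigma_g(u,v)$, and comparison with (\ref{eq:phys}) leads
to the following definition.

\begin{definition}\label{def:Sigma}
For $a,b>0$ put $u=1/(2a)$ and $v=1/(a+b)$. Choose $g\in\Diff$ with
$g(t)=t/(1+(b-a)t)$ near the closed interval between $u$ and $v$. Then
\[
 \Sigma(a/b):=\sigma_g(u,v)+\frac{c_R}{6}\log\frac{a+b}{2b}\,.
\]
The {\bf effective central charge} $\ceff$ is the limit of
$6\,\Sigma(a/b)/|\log(a/b)|$ as $a/b\to0$ or $a/b\to\infty$. Should the
limit fail to exist, $\ceff$ denotes any limit point.
\end{definition}

The choice of $g$ is immaterial by proposition \ref{prop:sum}. Covariance
under dilatations shows that only the ratio $a/b$ matters. We can now
state the main result.

\begin{theorem}[main theorem]\label{th:main}
Suppose the \Name{Interface Assumption} holds, and put
$Y:=\log\frac{(a+b)^2}{4ab}$. For all $a,b>0$,
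\[
 0\;\leq\;\Sigma(a/b)-\frac{c_{LR}}{6}\,Y\;\leq\;
 \min\Big\{\frac{c_{LR}}{6}\big(e^Y-1-Y\big),\
 \frac{c_R-c_{LR}}{6}\big(Y-1+e^{-Y}\big)\Big\}\,.
\]
Consequently:
\begin{enumerate}
\item $0\leq c_{LR}\leq\ceff\leq c_R$.
\item $\ceff=0$ if and only if $c_{LR}=0$.
\item $\Sigma(e^\theta)=\dfrac{c_{LR}}{24}\,\theta^2+O(\theta^4)$ as
 $\theta\to0$.
\end{enumerate}
\end{theorem}

\begin{pf}
Put $z(t):=1+(b-a)t$. Between $u$ and $v$ we have $\chi=-2\log z$, and
\[
 z(u)=\frac{a+b}{2a}\,,\qquad z(v)=\frac{2b}{a+b}\,,\qquad
 \frac{z(u)}{z(v)}=e^Y\geq1\,.
\]
The last term in definition \ref{def:Sigma} is $\frac{c_R}{12}\chi(v)$.
Hence
\[
 \Sigma(a/b)=\rho_g(u,v)+\frac{c_R\,\tau}{12}\big(\chi(v)-\chi(u)\big)
 =\rho_g(u,v)+\frac{c_{LR}}{6}\,Y\,.
\]
For $a\neq b$, taking $z$ as the variable of integration,
\begin{align*}
 \int_I|t-u|\,\chi'^2\,dt&=4\int_{z(v)}^{z(u)}\frac{z(u)-z}{z^2}\,dz
 =4\big(e^Y-1-Y\big)\,,\\
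 \int_I|t-v|\,\chi'^2\,dt&=4\int_{z(v)}^{z(u)}\frac{z-z(v)}{z^2}\,dz
 =4\big(Y-1+e^{-Y}\big)\,.
\end{align*}
For $a=b$ both sides vanish. Theorem \ref{th:entropy} now gives the
inequalities.

In either limit $Y=|\log(a/b)|+O(1)$. So 1 follows from the lower bound,
the second upper bound and proposition \ref{prop:tau}. If $c_{LR}=0$, the
first upper bound forces $\Sigma=0$, and together with 1 this proves 2.
Finally, for $a/b=e^\theta$ we have
$Y=2\log\cosh(\theta/2)=\theta^2/4+O(\theta^4)$, and the upper bounds are
$O(Y^2)$. This proves 3.
\end{pf}

Two extreme cases give a check on the normalisations. For $c_{LR}=0$ the
bounds collapse to $\Sigma=0$, the value for two decoupled half-lines.
For $c_{LR}=c_L=c_R=c$ they collapse to $\Sigma=\frac c6Y$. Then
(\ref{eq:phys}) becomes $\frac c3\log\frac{a+b}{\epsilon}+\mathrm{const}$,
the entropy of an interval without interface. Placing interfaces of
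these two kinds side by side gives equality in the lower bound with
intermediate values of $\tau$.

\section{Discussion}

The inequality $c_{LR}\leq\ceff$ has been reduced to a statement on
causality. The part of the energy which leaves to one side generates a
motion which never outruns the full time evolution (lemma \ref{lem:UL}).
This orders the holographic algebras $\M(u,v)$ by inclusion and fixes
their modular groups (proposition \ref{prop:M}). The interface enters
the modular energy of our states only through the number $\tau$
(proposition \ref{prop:tau}), and monotonicity of relative entropy does
the rest. The reason why the estimate is sharp is that its error is
quadratic in the length of a step, and disappears on subdivision.

The result says more than the conjecture. The bound holds for every
interval and not only asymptotically. By item 3 of the main theorem the
function $\Sigma$ contains both transmission coefficients, $c_{LR}$ as its
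curvature at the symmetric point and $\ceff$ as its slope at infinity.
Theorem \ref{th:entropy} applies to arbitrary incoming profiles. Since
only one incoming and one outgoing stress-energy tensor were used, it
covers junctions of several half-lines as well, with $U_R$ translating
all remaining outgoing channels together.

Some questions are left open. We have bounded all limit points in
definition \ref{def:Sigma} without proving that there is only one. That
definition uses the radiation arriving from the right. Its mirror image
obeys the same lower bound and the upper bound $c_L$, in agreement with
(\ref{eq:conj}). The rules leading to (\ref{eq:phys}) identify the two
definitions, but we have not derived this identity from our assumptions,
and the lower bound does not depend on it. Finally, we have not
determined all interfaces for which $c_{LR}=\ceff$.

\section*{Appendix}

We first comment on the assumptions and on the facts (V1)--(V3), and then
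prove the lemma on diffeomorphisms which was used in lemma
\ref{lem:incr}.

Folding at $x=0$ turns an interface into a boundary of a product theory.
That a boundary theory defines a covariant, generally non-local net on
the time axis is the starting point of \Name{Longo and Rehren}
\cite{LR}. The geometric action of the modular group does not require
locality \cite{DLR}. Away from the interface the chiral components of the
stress-energy tensor propagate freely. Each of them is a field of
dimension two for the \Name{M\"obius} group of the time axis, and its
correlation functions with itself are those of the theory without
interface. This gives the two \Name{Virasoro} subnets. A ray which
leaves the interface before time $r$ never enters the light cone of
$\B_r$, which accounts for the commutation property in the
\Name{Interface Assumption}.

Every local \Name{M\"obius} covariant net with two \Name{Virasoro} subnets
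satisfies all our assumptions, the commutation property being a special
case of locality. This is the situation of interfaces defined by gluing
the chiral algebra of the folded theory with an automorphism, such as the
permeable walls between free bosons \cite{BBDO}. In that case $U_L$ is the
translation subgroup of the inner-implementing representation of
\cite{Ko}.

For (V1) and (V2) see \cite{FH} and the references there. (V3) rests on
results of \Name{Carpi and Weiner} \cite{CW}, summarised in
\cite[section 2]{MTW}. Cutting vector fields at double zeros in this way
goes back to \cite{CW,We}. For a real vector field $f$ on the circle with
\Name{Fourier} coefficients $\hat f_n$ put
$\|f\|_{3/2}:=\sum_n(1+|n|^{3/2})|\hat f_n|$. If this norm is finite,
$\Theta(f)$ is essentially self-adjoint on the vectors of finite energy.
Convergence in this norm implies convergence in the strong resolvent
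sense.

Let $f$ be a step and put $f_R(t):=f(t)\varphi(t/R)$, where
$\varphi:\R\to[0,1]$ is smooth, equals $1$ for $t\leq1$ and vanishes for
$t\geq2$. On the circle, $f-f_R$ is a $C^1$ vector field of size
$O(R^{-2})$, supported on an arc of length $O(R^{-1})$. Its second
derivative has total variation bounded uniformly in $R$. Its
\Name{Fourier} coefficients are therefore $O(\min(R^{-3},|n|^{-3}))$, and
$\|f-f_R\|_{3/2}=O(R^{-1/2})$. So $W_f(s)$ is the strong limit of the
unitaries $e^{is\Theta(f_R)}$, which implement $\exp(sf_R)\in\Diff$. This
gives the localisation of $W_f(s)$.

Let $f$ be adapted to $(r,s)$. On each bounded subinterval of
$(r,\infty)$, $\exp(sf_R)$ is the translation by $s$ once $R$ is large.
The algebras of these subintervals generate $\Vir_c((r,\infty))$, so
$W_f(s)$ acts as claimed. If $f_1$, $f_2$ are both adapted, then
$\exp(-sf_{2,R})\exp(sf_{1,R})$ is supported in a bounded interval
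$I\subset(-\infty,r)$ which does not depend on $R$. This holds because the
flows have speed at most one, so that points near $[r,\infty)$ stay in
the region where $f_{1,R}=f_{2,R}$. Passing to the strong limit proves the
last statement of (V3).

The final lemma says that a diffeomorphism can be led back to the
identity at arbitrarily small cost in $\int\chi'^2$.

\begin{lemma}\label{lem:return}
Let $g\in\Diff$, $m\in\R$ and $\varepsilon>0$. There is
$\tilde g\in\Diff$ with $\tilde g=g$ on $[m,\infty)$ and
$\int_{-\infty}^m\tilde\chi'^2<\varepsilon$, where
$\tilde\chi=\log\tilde g'$. The same holds with left and right exchanged.
\end{lemma}

\begin{pf}
Choose a smooth $\eta:\R\to[0,1]$ which equals $1$ on $[m,\infty)$ and
$0$ on $(-\infty,m-\delta]$. Define $g_1$ by $g_1=g$ on $[m,\infty)$ and
$(\log g_1')'=\eta\chi'$. It contributes at most $\delta\sup\chi'^2$ to the
integral, which is below $\varepsilon/2$ for small $\delta$. For
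$t\leq m-\delta$ we have $g_1(t)=\alpha t+\alpha_0$ with $\alpha>0$.

Choose smooth functions $k$ and $\varphi$ with $k'>0$, such that
$k(t)=\alpha t$ and $\varphi(t)=1$ for $t\geq-1$, while $k(t)=t$ and
$\varphi(t)=0$ far to the left. For $R>|m|+\delta$ put
\[
 \tilde g(t):=R\,k(t/R)+\alpha_0\,\varphi(t/R)\qquad
 \text{for } t\leq m-\delta\,,
\]
and $\tilde g:=g_1$ elsewhere. The two definitions agree on
$[-R,m-\delta]$, and $\tilde g$ is the identity far to the left. For large
$R$, $\tilde g'$ is bounded below by a positive constant independent of
$R$, so $\tilde g\in\Diff$. To the left of $m-\delta$ the function
$\tilde\chi'$ is $O(1/R)$ and is supported in an interval of length
$O(R)$. Its contribution to the integral is $O(1/R)$. The mirror statement
follows by reflection.
\end{pf}

\end{document}
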